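\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\up}{{A^{\uparrow}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\uphi}{\underline{\phi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inte}{int}

\newtheorem{theoI}{Theorem}
\newtheorem{propI}[theoI]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Spreading speeds of reducible cooperative reaction-diffusion systems}
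\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cooperative reaction-diffusion systems in which some species act on others without feedback. Weinberger, Lewis and Li discovered in 2007 that a reducible system can spread faster than each of its irreducible blocks, and the actual speeds have since been computed only in special cases. We determine them for any number of species, any interaction graph and any dimension, in space-time periodic media, when the irreducible blocks are of KPP type. The proof orders these blocks, or atoms, and uses that an equilibrium is determined by its support. We obtain the exponential decay rate of each species, its spreading set, which need not be convex, and the equilibrium seen at almost every velocity.

The couplings between atoms may be nonlinear. Under the classical KPP condition, the speed is an explicit maximum over ordered pairs of atoms.
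\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and relations with earlier work}

Let $\Omega=\{1,\dots,N\}$ be a set of species, and let $u_i(t,x)\in[0,1]$ be the density of species $i$ at time $t\geq0$ and position $x\in\R^d$. We study the system:
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_tu_i=\cl_iu_i+f_i(t,x,u),\qquad i\in\Omega,\\
&u(0,\cdot)=h,
\end{aligned}
\right.
\qquad\text{with}\quad
\cl_i=\tr\big(a_i(t,x)D^2\big)+b_i(t,x)\cdot\nabla,
\end{equation}
where $h$ has compact support. The system is \emph{cooperative}: $f_i$ is non-decreasing in $u_j$ for $j\neq i$. The spreading problem is to find, for each species $i$, the velocities $v$ such that $u_i(t,tv)$ stays away from $0$ as $t\to\infty$.

\medskip

The answer is known when the system is irreducible and of KPP type, that is, dominated by its linearization at $0$. All the species then invade the same convex set of velocities. Its extent in the direction $e$ is $\inf_{\lambda>0}H(\lambda e)/\lambda$, where $H$ is the dispersion relation of the linearized system. We refer to Lui~\cite{lui}, Barles, Evans and Souganidis~\cite{bes} and Freidlin~\cite{freidlin91} for systems, to G\"artner and Freidlin~\cite{gf} and Weinberger~\cite{weinberger} for one species in a periodic medium, and to Girardin~\cite{girardin} for systems in space-time periodic media.

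\medskip

Reducible systems occur as soon as an interaction goes one way only, as with a zoonosis or an irreversible mutation. Weinberger, Lewis and Li~\cite{wll02} stated a formula for the fastest speed in terms of the speeds of the irreducible blocks, and then showed in~\cite{wll07} that it is false: a species can be faster than every block taken alone. They called such speeds \emph{anomalous}. They obtained an upper bound, and a condition which rules out the anomaly. The problem of finding the true speeds was left open. To our knowledge, the progress made since is the following.
\begin{enumerate}[(i)]
\item Holzer~\cite{holzer14,holzer16} found the speed for a system of two Fisher--KPP equations on the line, with constant coefficients and a linear source term. It can be smaller than the speed of the linearized system.
\item Faye, Holzer and Scheel~\cite{fhs} showed that a quadratic source term, which is invisible in the linearization, can also increase the speed. They proposed a general resonance criterion and proved it for an example with two equations. Faye and Peltier~\cite{fp} treated other powers.
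\item Biggins~\cite{biggins} found the speed of reducible multitype branching random walks on the line, and observed that it corresponds to the upper bound of~\cite{wll07}. This is the closest earlier work. It concerns a homogeneous one-dimensional medium, and the nonlinearities attached to branching processes are generating functions. See Belloum and Mallein~\cite{bm} for finer results with two types.
\item A species can also change the growth rate of another one, which then lives in a moving environment. This was studied on the line by Holzer and Scheel~\cite{hs} and by Lam and Yu~\cite{ly}, among others.
\end{enumerate}

We solve the problem for the system~\eqref{eq:main} when its irreducible blocks are of KPP type. Our starting point is the work of Delmas, Lefki and Zitt~\cite{dlz} on an SIS epidemic model without spatial motion. They split the population into ordered \emph{atoms} and use monotonicity to show that each equilibrium is determined by the atoms on which it is positive. We apply this idea in every moving frame. The state seen at velocity $v$ is described by a set of atoms, and whether an atom belongs to this set is decided by a variational problem whose data come from the atoms upstream.

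\subsection{A first look at the results for constant coefficients}\label{sec:taste}

Add diffusion to the zoonosis model discussed in~\cite{dlz}:
\[
\partial_tu_i=D_i\,\partial_x^2u_i+(1-u_i)\sum_jk_{ij}u_j-\gamma_iu_i,\qquad x\in\R,\quad i\in\{1,2,3\}.
\]
Wild animals (1) infect domestic animals (2), which infect humans (3). The positive entries of $k$ are the diagonal ones, $k_{21}$ and $k_{32}$. Each species is an atom, with dispersion relation $H_i(\lambda)=D_i\lambda^2+k_{ii}-\gamma_i$. Take:
\[
H_1(\lambda)=\lambda^2+1,\qquad H_2(\lambda)=\frac{\lambda^2+1}{4},\qquad H_3(\lambda)=\frac{\lambda^2}{4}+4.
\]
In isolation, the three speeds are $2$, $1/2$ and $2$. By Theorem~\ref{th:kpp} below, they are $2$, $2$ and $5/2$ in the coupled system. The last one is produced by species $1$ and $3$, although these never meet. By Theorem~\ref{th:main}, an observer with speed $|v|<2$ sees the maximal equilibrium, and an observer with speed $2<|v|<5/2$ sees the equilibrium in which only humans are infected.

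\medskip

Next, consider a nonlinear source, with $q\geq1$ and $D,r,k>0$:
\begin{equation}\label{eq:power}
\partial_tu_1=\Delta u_1+u_1(1-u_1),\qquad
\partial_tu_2=D\Delta u_2+(ru_2+ku_1^q)(1-u_2).
\end{equation}
The speed of the second species is, see Remark~\ref{rem:power}:
\begin{equation}\label{eq:power-speed}
\inf_{q\lambda\geq\mu>0}\ \max\Big(\lambda+\frac1\lambda,\ D\mu+\frac r\mu\Big).
\end{equation}
This is the situation studied on the line in~\cite{holzer16,fhs,fp}.

\medskip

New shapes appear when $d\geq2$. Let species $1$ and $2$ be independent, with reactions $u_i(1-u_i)$, constant diffusion matrices $a_i$ and no drift. They invade the ellipsoids $\{a_i^{-1}v\cdot v\leq4\}$. A third species with reaction $(u_1+u_2)(1-u_3)-u_3$ invades exactly the union of these ellipsoids. Thus a spreading set need not be convex, and it cannot be recovered from its extent in each direction.

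\subsection{Assumptions and main results}\label{sec:results}

We write $\partial_j$ for $\partial/\partial u_j$ and $\un=(1,\dots,1)$. Inequalities between vectors or matrices are understood entrywise.

\begin{assum}\label{as:1}
The functions $a_i$, $b_i$ and $f$ are $\Z^{1+d}$-periodic in $(t,x)$, and the matrices $a_i$ are symmetric positive definite. The function $f$ is $C^1$ in $u\in[0,1]^N$, and $a_i$, $b_i$, $f$, $D_uf$ are H\"older continuous. We have $f(t,x,0)=0$, $f(t,x,\un)\leq0$, and $\partial_jf_i\geq0$ for $j\neq i$.
\end{assum}

For $j\neq i$, draw an edge $j\to i$ if $\partial_jf_i$ is not identically zero. The \emph{atoms} are the strongly connected components of this graph. For two atoms, we write $A\preccurlyeq B$ if $A=B$ or if $A$ can be reached from $B$. The set $\up$ of species \emph{upstream} of $A$ is the union of the atoms $B\neq A$ such that $A\preccurlyeq B$. The equations indexed by $\up$ form a closed subsystem. For $i\in A$, the function $f_i$ depends on $u$ only through $y=u_A$ and $w=u_\up$. We write it $f_i(y,w)$, omitting $(t,x)$.

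\begin{assum}\label{as:2}
Assumption~\ref{as:1} holds, and each atom $A$ has the following properties.
\begin{enumerate}[(i)]
\item\label{as:irr} Each species of $A$ can be reached from any other species of $A$ along edges $j\to i$ such that $\partial_jf_i(t,x,0)>0$ for all $(t,x)$.
\item\label{as:sub} We have $f_i(\theta y,w)>\theta f_i(y,w)$ for $i\in A$, $\theta\in(0,1)$, $y\in(0,1]^A$ and all $t,x,w$.
\item\label{as:source} For $i\in A$, there are $C>0$ and a finite, possibly empty, set $\ce_i\subset\R_+^{\up}\setminus\{0\}$ such that, for all $t,x,w$ and with $w^\alpha=\prod_{j}w_j^{\alpha_j}$:
\[
C^{-1}\sum_{\alpha\in\ce_i}w^\alpha\leq f_i(0,w)\leq C\sum_{\alpha\in\ce_i}w^\alpha .
\]
\end{enumerate}
\end{assum}

Point~\ref{as:sub} is a KPP condition in the variables of one atom. The whole system need not be dominated by its linearization.

\begin{rem}[Polynomial sources]
Point~\ref{as:source} always holds if $w\mapsto f_i(0,w)$ is a polynomial with constant coefficients. Indeed, this polynomial vanishes at $0$ and is non-decreasing. So its value at $w$ is the supremum norm of $z\mapsto f_i(0,(w_jz_j)_j)$ on the unit cube, and this norm is equivalent to the sum of the absolute values of the coefficients.
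\end{rem}

Set $\ce_A=\bigcup_{i\in A}\ce_i$. A set of species $S$ \emph{feeds} $A$ if $\{j:\alpha_j>0\}\subset S$ for some $\alpha\in\ce_A$. An initial condition $h$ is \emph{localized} if it is continuous and compactly supported, takes values in $[0,1]^N$, and $h_A\not\equiv0$ for every atom $A$ with $\ce_A=\emptyset$. The last requirement is no restriction: an atom which violates it stays equal to zero, and such atoms can be removed from the system one after the other.

\medskip

An \emph{equilibrium} is a $\Z^{1+d}$-periodic solution $g$ of the equations in~\eqref{eq:main}, with values in $[0,1]^N$. Its \emph{support} is $\supp(g)=\{i:g_i\not\equiv0\}$. The next result transposes to our setting the characterization of equilibria in~\cite{dlz}.

\begin{propI}[Equilibria are determined by their support]\label{prop:eq}
Let Assumption~\ref{as:2} hold. The support of an equilibrium $g$ is a union of atoms, and $g_i>0$ for $i\in\supp(g)$. Two equilibria satisfy $g\leq g'$ if and only if $\supp(g)\subset\supp(g')$.
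\end{propI}

We denote by $g_S$ the equilibrium with support $S$, when there is one. Let $\fs_A$ be the set of the supports of the equilibria of the subsystem $\up$. It contains $\emptyset$. If $S\in\fs_A$ does not feed $A$, we set $M_A^S=D_yf_A(0,g_S)$. The \emph{dispersion relation} $H_A^S(p)$, for $p\in\R^d$, is the unique real number $H$ such that the linear system $\partial_tz_i=\cl_iz_i+(M^S_Az)_i$, $i\in A$, has a solution $e^{Ht-p\cdot x}\psi(t,x)$ with $\psi$ positive and periodic. If $S$ feeds $A$, we let by convention $H_A^S$ be the maximum of the $H_A^{S'}$, over the sets $S'\subset S$ in $\fs_A$ which do not feed $A$. The Legendre transform of $H_A^S$ is:
\[
L_A^S(q)=\sup_{p\in\R^d}\big(p\cdot q-H_A^S(p)\big).
\]

\begin{assum}\label{as:3}
Assumption~\ref{as:2} holds, together with one of the two following conditions.
\begin{enumerate}[(a)]
\item\label{as:nofac} \emph{No facilitation:} $H_A^S=H_A^\emptyset$ for every atom $A$ and every $S\in\fs_A$.
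\item\label{as:nowash} \emph{No wash-out:} for every atom $A$ and every $S\in\fs_A$ which does not feed $A$, if $H_A^S(0)>0$ then $\min H_A^S>0$.
\end{enumerate}
\end{assum}

\begin{rem}[On Assumption~\ref{as:3}]\label{rem:as3}
Condition~\ref{as:nowash} holds if $a_i$ and $f$ are even in $x$ and $b_i$ is odd. Indeed $g_S$ is then even by uniqueness, so the convex function $H_A^S$ is even. In particular it holds for \emph{all} systems with constant coefficients and no drift. Condition~\ref{as:nofac} holds, whatever the drifts, if $f(u)\leq D_uf(0)u$. Indeed, if $S$ does not feed $A$, then $\partial_jf_A(0)=0$ for $j\in S$. Thus $f_A(y,0)\leq f_A(y,g_S)\leq M_A^\emptyset y$, which gives $M_A^S=M_A^\emptyset$.
\end{rem}

We now attach to each atom $A$ a \emph{rate function} $I_A:\R^d\to\R_+$, a closed set $W_A$ and an open set $O_A\subset W_A$. We write $I_i=I_A$ for $i\in A$. Suppose that they have been defined for the atoms upstream of $A$. Let $S_A^+(v)$ be the union of the atoms $B\subset\up$ such that $v\in W_B$, and define $S_A^-(v)$ in the same way with $O_B$. The decay rate of the source term of $A$ is:
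\[
J_A(v)=\min_{\alpha\in\ce_A}\ \sum_{j\in\up}\alpha_jI_j(v),\qquad\text{with }\min\emptyset=+\infty.
\]
A \emph{path} is a continuous piecewise affine map $\xi:[s,t]\to\R^d$, where $0\leq s\leq t$, such that $\xi(0)=0$ if $s=0$. For $m\in[0,+\infty]$, we set:
\[
\ell_\xi(r)=L_A^{S_A^-(\xi(r)/r)}\big(\xi'(r)\big)
\quad\text{and}\quad
\cost(m,\xi)=\max\Big(m+\int_s^t\ell_\xi,\ \max_{s\leq r\leq t}\int_r^t\ell_\xi\Big).
\]
Informally, a population of size $e^{-m}$ which follows $\xi$ ends with size $e^{-\cost(m,\xi)}$. The second term accounts for saturation. We define:
\begin{equation}\label{eq:I}
I_A(v)=\inf\Big\{\cost\big(sJ_A(\xi(s)/s),\,\xi\big)\ :\ s\in[0,1],\ \xi\text{ a path on }[s,1],\ \xi(1)=v\Big\},
\end{equation}
where the first argument of the cost is $0$ if $s=0$, and:
\begin{equation}\label{eq:WO}
\begin{aligned}
W_A&=\big\{v: S_A^+(v)\text{ feeds }A\big\}\cup\big\{v\in\{I_A=0\}: H_A^{S_A^+(v)}(0)>0\big\},\\
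O_A&=\big\{v: S_A^-(v)\text{ feeds }A\big\}\cup\big\{v\in\inte\{I_A=0\}: H_A^{S_A^-(v)}(0)>0\big\}.
\end{aligned}
\end{equation}
Finally, $S^+(v)$ is the union of all the atoms $A$ such that $v\in W_A$, and $S^-(v)$ is defined likewise with $O_A$. We check in Section~\ref{sec:rate} that all the sets $S_A^\pm(v)$ and $S^\pm(v)$ are supports of equilibria, so that these definitions make sense. We say that a sequence $(t_n,x_n)$ \emph{has velocity} $v$ if $t_n\to\infty$ and $x_n/t_n\to v$.

\begin{theoI}[Long time behavior in every moving frame]\label{th:main}
Let Assumption~\ref{as:3} hold, and let $u$ solve~\eqref{eq:main} with a localized initial condition. For every sequence $(t_n,x_n)$ with velocity $v\in\R^d$, we have:
\begin{gather}
\lim_{n\to\infty}-\frac1{t_n}\log u_i(t_n,x_n)=I_i(v)\qquad\text{for all }i\in\Omega,\label{eq:rate}\\
g_{S^-(v)}(t_n,x_n)-o(1)\leq u(t_n,x_n)\leq g_{S^+(v)}(t_n,x_n)+o(1).\label{eq:sandwich}
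\end{gather}
The sets $W_A$ are compact, and $S^-(v)=S^+(v)$ outside a compact set of zero Lebesgue measure. Under Condition~\ref{as:nowash}, each non-empty set $W_A$ is of the form $\{re:|e|=1,\ 0\leq r\leq w_A(e)\}$ with $w_A$ positive and continuous, and $O_A$ is its interior.
\end{theoI}

In the last case, $w_A(e)$ is the spreading speed of the species of $A$ along the ray of direction $e$.

\medskip

Without facilitation, we drop the superscript $S$, and~\eqref{eq:I} reduces by Lemma~\ref{lem:nofac} to:
\begin{equation}\label{eq:T}
I_A=\ct_AJ_A,\quad\text{where}\quad
\ct_AJ(v)=\Big(\inf_{\substack{\theta\in[0,1]\\ \theta v'+(1-\theta)q=v}}\theta J(v')+(1-\theta)L_A(q)\Big)^+
\end{equation}
and $0\cdot\infty=0$. This leads to a closed formula in the classical KPP setting, for which Assumption~\ref{as:2} is not needed.

\begin{theoI}[Exact speeds under the KPP condition]\label{th:kpp}
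Let Assumption~\ref{as:1} hold and set $M=D_uf(\cdot,\cdot,0)$. Suppose that $f(u)\leq Mu$, and that each off-diagonal entry of $M$ is either positive or identically zero. Define the edges, the atoms and their order from the non-zero entries of $M$, and let $H_A$ be the dispersion relation of the block $A$ of $M$. Suppose that $H_A(0)\neq0$ for every atom. Let $h$ be continuous and compactly supported, with values in $[0,1]^N$, and with $h_A\not\equiv0$ whenever $\up=\emptyset$.

Define $I_A$ by~\eqref{eq:T}, where $J_A$ is the minimum of the $I_B$ over the atoms $B\neq A$ having an edge to $A$. Then $W_A=\{I_A=0\}$ is a finite union of compact convex sets with non-empty interior, and for $i\in A$, as $t\to\infty$:
\begin{enumerate}[(i)]
\item\label{it:ext} $u_i(t,x)\to0$, uniformly for $x/t$ in any closed set disjoint from $W_A$;
\item\label{it:pers} $u_i(t,x)$ stays bounded away from $0$, uniformly for $x/t$ in any compact subset of the interior of one of these convex sets.
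\end{enumerate}
Furthermore, for every unit vector $e$, we have:
\begin{equation}\label{eq:pair}
\sup_{v\in W_A}v\cdot e=\max_{A\preccurlyeq C\preccurlyeq B}c_{B,C}(e),
\quad\text{where}\quad
c_{B,C}(e)=\inf_{\lambda\geq\mu>0}\max\Big(\frac{H_B(\lambda e)}{\lambda},\frac{H_C(\mu e)}{\mu}\Big).
\end{equation}
\end{theoI}

The terms with $B=C$ are the speeds of the atoms in isolation. So every anomalous speed is produced by two atoms, and it does not depend on the strength of the couplings between atoms.

\subsection{Discussion on the method and on its scope}

The logarithmic change of unknown and the reflected cost come from the work of Freidlin~\cite{freidlin85,freidlin91} and of Evans and Souganidis~\cite{es}; see also~\cite{bes}, and~\cite{ms} for periodic media. We use the relaxed limits of Barles and Perthame~\cite{bp} and the perturbed test functions of Evans~\cite{evans}. Hamilton--Jacobi equations with coefficients depending on $x/t$ were used on the line by Liu, Liu and Lam~\cite{lll} and in~\cite{ly}. The recursion~\eqref{eq:T} and the pair formula~\eqref{eq:pair} are the counterparts of the formulas of Biggins~\cite{biggins} for branching random walks.

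The ordering of equilibria by their support, taken from~\cite{dlz}, is what allows an induction on the atoms. It shows that an atom meets only finitely many environments. It also shows that the environment inside a front is no better than the one behind it, so that we never need to know the profile of a front.

Three situations are outside the scope of the paper: atoms which are not of KPP type, systems which combine facilitation with wash-out, and the general integro-difference recursions which are also allowed in~\cite{wll07}.

\section{Notations and preliminary estimates}

Assumption~\ref{as:2} holds in Sections~2 to~5. The letters $c$ and $C$ denote positive constants which may change from line to line. We use freely the existence and uniqueness of the solution to~\eqref{eq:main} with values in $[0,1]^N$, the comparison principle for cooperative systems, the strong maximum principle and the interior parabolic estimates. Sub- and supersolutions are classical.

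\subsection{Propagation of positivity}

Set $P_i=\partial_t-\cl_i$, and let $\Lambda$ be an upper bound for all the $|\partial_jf_i|$. The system reads $(P_i+\Lambda)u_i=F_i(u)$, where $F_i(u)=f_i(u)+\Lambda u_i$ is nonnegative and non-decreasing in each variable. Let $(e_j)$ be the canonical basis of $\R^N$. By monotonicity, for $\alpha\in\ce_i$ and for an edge $j\to i$ as in Assumption~\ref{as:2}~\ref{as:irr}, we have:
\begin{equation}\label{eq:Flow}
F_i(u)\geq f_i(0,w)\geq c\,w^\alpha
\quad\text{and}\quad
F_i(u)\geq f_i(u_je_j)\geq c\,u_j .
\end{equation}
We set $Q_k(t,x)=[t-k,t]\times\{x':|x'-x|\leq k\}$.

\begin{lem}[Transfer of lower bounds]\label{lem:transfer}
There exists $c>0$ with the following properties.
\begin{enumerate}[(i)]
\item\label{it:tr1} If $z\geq0$ and $(P_i+\Lambda)z\geq m$ on $Q_1(t,x)$ for a constant $m\geq0$, then $z(t,x)\geq cm$.
\item\label{it:tr2} If $u$ takes values in $[0,1]^N$ and solves the equations of an atom $A$ on $Q=Q_N(t,x)$, then $u_i(t,x)\geq c\inf_Qu_j$ and $u_i(t,x)\geq c\inf_Q u_\up^\alpha$ for all $i,j\in A$ and $\alpha\in\ce_A$.
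\end{enumerate}
\end{lem}

\begin{proof}
The function $(t',x')\mapsto(t'-t+1)(1-|x'-x|^2)$ vanishes on the parabolic boundary of $Q_1(t,x)$, and its image by $P_i+\Lambda$ is at most $C$. The maximum principle gives Point~\ref{it:tr1}. For Point~\ref{it:tr2}, apply Point~\ref{it:tr1} and~\eqref{eq:Flow} at most $N$ times, on the nested cylinders $Q_k(t,x)$, following the edges given by Assumption~\ref{as:2}~\ref{as:irr}.
\end{proof}

\begin{lem}[Rough bounds]\label{lem:rough}
Let $u$ solve~\eqref{eq:main} with a localized initial condition supported in $\{|x|\leq R_0\}$, and let $i\in\Omega$. Then $u_i>0$ for $t>0$. There exists $C$ such that:
\begin{equation}\label{eq:gauss}
u_i(t,x)\leq\exp\big(R_0|p|+C(1+|p|^2)t-p\cdot x\big)\quad\text{for all }p\in\R^d.
\end{equation}
For every $R>0$, there exists $C_R$ such that $u_i(t,x)\geq e^{-C_Rt}$ for $t>1$ and $|x|\leq R(t-1)$.
\end{lem}

\begin{proof}
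Positivity follows from~\eqref{eq:Flow} and the strong maximum principle, by induction on the atoms. For $C$ large, the vector whose entries all equal the right-hand side of~\eqref{eq:gauss} is a supersolution of $P_iz_i=\Lambda\sum_jz_j$, and $u$ is a bounded subsolution. This gives~\eqref{eq:gauss}.

For $|v|\leq R$, set $\sigma=1-|x-(t-1)v|^2$. On $\{t\geq1,\ \sigma\geq0\}$, uniform ellipticity gives, with $C$ depending on $R$:
\[
e^{\kappa t}(P_i+\Lambda)(e^{-\kappa t}\sigma^2)\leq(\Lambda-\kappa)\sigma^2+C\sigma-c(1-\sigma).
\]
This is non-positive for $\kappa$ large. As $u_i(1,\cdot)\geq c$ on the unit ball, the maximum principle yields $u_i(t,(t-1)v)\geq ce^{-\kappa t}$.
\end{proof}

\subsection{Dispersion relations}

Let $A$ be an atom. If $w\leq w'$ and $\{j:w'_j>0\}$ does not feed $A$, then $f_A(0,w)=f_A(0,w')=0$. Cooperativity and Assumption~\ref{as:2}~\ref{as:sub}, with $\theta\to0$, then give:
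\begin{equation}\label{eq:lin}
D_yf_A(0,w)\leq D_yf_A(0,w')
\quad\text{and}\quad
f_A(y,w)\leq D_yf_A(0,w)\,y\quad\text{for }y\in[0,1]^A.
\end{equation}

\begin{lem}[Principal eigenvalue]\label{lem:H}
Let $M\geq D_yf_A(0,0)$ be a periodic H\"older continuous matrix field. For each $p\in\R^d$, there is a unique real number $H(p)$ such that the system $P_iz_i=(Mz)_i$, $i\in A$, has a solution $e^{H(p)t-p\cdot x}\psi_p$ with $\psi_p$ positive and periodic. The function $H$ is convex, it is non-decreasing in $M$, and $c|p|^2-C\leq H(p)\leq C(1+|p|^2)$.
\end{lem}

\begin{proof}
The time one map of the system satisfied by $e^{p\cdot x}z$ is compact and strongly positive on the continuous $\Z^d$-periodic functions. The Krein--Rutman theorem gives $H(p)$ and $\psi_p$. By comparison, if $e^{\omega t-p\cdot x}\psi$ is a supersolution (resp.\ subsolution) with $\psi$ positive and periodic, then $H(p)\leq\omega$ (resp.\ $H(p)\geq\omega$). This gives uniqueness and monotonicity, and the choice $\psi=\un$ gives the bounds. The function $(z,z')\mapsto z^\theta z'^{1-\theta}$ is concave and homogeneous of degree one, so applying it entrywise to two positive solutions gives a supersolution. This proves convexity.
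\end{proof}

\section{Equilibria and their support}

Let $g$ be an equilibrium. If $g_i$ vanishes at a point, then $g_i\equiv0$ by the strong maximum principle and periodicity. With Lemma~\ref{lem:transfer}~\ref{it:tr2}, this proves the first part of Proposition~\ref{prop:eq}.

\subsection{One atom in a given environment}

Let $A$ be an atom and $g$ an equilibrium of the subsystem $\up$. We consider, for functions with values in $[0,1]^A$, the system:
\begin{equation}\label{eq:atom}
P_iy_i=f_i(y,g),\qquad i\in A,\quad(t,x)\in\R^{1+d}.
\end{equation}
If $\supp(g)$ does not feed $A$, Lemma~\ref{lem:H} applies to $M=D_yf_A(0,g)$ by~\eqref{eq:lin}. We denote by $H$ and $\psi_p$ the corresponding objects.

\begin{lem}[Liouville property]\label{lem:liouville}
The following properties hold.
\begin{enumerate}[(i)]
\item\label{it:l1} If $Y$ is a subsolution and $Z$ a supersolution of~\eqref{eq:atom}, with $\inf Z_i>0$ for all $i\in A$, then $Y\leq Z$.
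\item\label{it:l2} If $\supp(g)$ does not feed $A$ and $H(0)\leq0$, then $0$ is the only subsolution of~\eqref{eq:atom}.
\item\label{it:l3} In all the other cases, \eqref{eq:atom} has a positive periodic solution.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be the largest number in $(0,1]$ such that $\theta Y\leq Z$, and suppose that $\theta<1$. The function $\hat Y=\min(Z/\theta,\un)$ takes values in a compact subset of $(0,1]^A$, and we have $Y\leq\hat Y$ and $\theta\hat Y\leq Z$. By Assumption~\ref{as:2}~\ref{as:sub} and compactness, there is $\eta>0$ such that for $i\in A$:
\[
(P_i+\Lambda)(Z_i-\theta Y_i)\geq F_i(\theta\hat Y,g)-\theta F_i(\hat Y,g)=f_i(\theta\hat Y,g)-\theta f_i(\hat Y,g)\geq\eta.
\]
Lemma~\ref{lem:transfer}~\ref{it:tr1} gives $Z\geq\theta Y+c\eta\un\geq(\theta+c\eta)Y$, a contradiction. This proves Point~\ref{it:l1}.

Under the hypotheses of Point~\ref{it:l2}, the function $\delta\psi_0$ is a supersolution for all small $\delta>0$, by~\eqref{eq:lin}. We conclude with Point~\ref{it:l1}.

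Let $y$ be the solution for $t\geq0$ with $y(0,\cdot)=\un$. By comparison, the sequence $y(\cdot+n,\cdot)$ is non-increasing, and so it converges to a periodic solution. If $\supp(g)$ feeds $A$, the limit is positive by Lemma~\ref{lem:transfer}~\ref{it:tr2}. If not, and if $H(0)>0$, then $\delta\psi_0$ is a subsolution for small $\delta$, and the limit lies above it. This gives Point~\ref{it:l3}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eq} and consequences}

Suppose that $\supp(g)\subset\supp(g')$, and that $g\leq g'$ on $\up$ for an atom $A$. If $A\not\subset\supp(g)$, then $g_A=0\leq g'_A$. Otherwise $g'_A$ is a positive solution of~\eqref{eq:atom} in the environment $g'_\up$, and $g_A$ is a subsolution, so $g_A\leq g'_A$ by Lemma~\ref{lem:liouville}~\ref{it:l1}. By induction we get $g\leq g'$. The converse is clear, and Proposition~\ref{prop:eq} is proved.

\medskip

Together with~\eqref{eq:lin}, Lemma~\ref{lem:H} and our convention for the sets which feed $A$, this shows that for $S,S'\in\fs_A$:
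\begin{equation}\label{eq:mono}
S\subset S'\quad\Longrightarrow\quad H_A^S\leq H_A^{S'}\quad\text{and}\quad L_A^S\geq L_A^{S'}.
\end{equation}
All these functions are convex, and they lie between $c|\cdot|^2-C$ and $C(1+|\cdot|^2)$.

Lemma~\ref{lem:liouville} also tells us how to build equilibria, going from upstream to downstream. Once the support $S\in\fs_A$ has been chosen on $\up$, the atom $A$ can be included if $S$ feeds $A$ or $H_A^S(0)>0$, and it can be left out if $S$ does not feed $A$.

\section{Rate functions and spreading sets}\label{sec:rate}

\subsection{Consistency of the construction}

Let $A$ be an atom. Suppose that for every atom $B\subset\up$, the function $I_B$ is finite and continuous, $W_B$ is closed, $O_B$ is open and $O_B\subset W_B\subset\{I_B=0\}$. Comparing~\eqref{eq:WO} with the rule at the end of the previous section, we see that $S_A^\pm(v)\in\fs_A$. Moreover, for $v'$ close enough to $v$:
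\begin{equation}\label{eq:semi}
S_A^-(v)\subset S_A^-(v')\subset S_A^+(v')\subset S_A^+(v).
\end{equation}
For $t>0$, we set $\Phi(t,x)=tI_A(x/t)$ and $\Psi(t,x)=tJ_A(x/t)$. By scaling, $\Phi(t,x)$ is the infimum of $\cost(\Psi(s,\xi(s)),\xi)$ over the paths on $[s,t]$ which end at $x$, with $\Psi(0,0)=0$.

\begin{lem}[Dynamic programming]\label{lem:dpp}
We have $0\leq\Phi\leq\Psi$, and $I_A$ is finite and locally Lipschitz. For a path $\xi$ on $[s,t]$ with $s>0$, we have:
\begin{equation}\label{eq:dpp}
\Phi(t,\xi(t))\leq\cost\big(\Phi(s,\xi(s)),\xi\big).
\end{equation}
If furthermore $\Phi$ is positive along $\xi$, then:
\begin{equation}\label{eq:dpp+}
\Phi(t,\xi(t))\leq\Phi(s,\xi(s))+\int_s^t\ell_\xi.
\end{equation}
Finally, there is $C_0$ such that $\Phi(\delta,0)\leq C_0\delta$ and $\Phi(t+\delta,x)\leq\Phi(t,x)+C_0\delta$ for all $\delta,t>0$ and $x\in\R^d$.
\end{lem}

\begin{proof}
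The path reduced to a point gives $\Phi\leq\Psi$. The segment from the origin gives $I_A(v)\leq C(1+|v|^2)$. The cost is non-decreasing and $1$-Lipschitz in $m$. For the concatenation of two paths $\xi_1$ and $\xi_2$, it equals $\cost(\cost(m,\xi_1),\xi_2)$. This gives~\eqref{eq:dpp}.

Let $\Phi$ be positive along $\xi$, and set $m(r)=\Phi(s,\xi(s))+\int_s^r\ell_\xi$. As long as $m\geq0$ on $[s,r]$, the cost of $\xi$ restricted to $[s,r]$ is $m(r)$, and so $m(r)>0$ by~\eqref{eq:dpp}. Thus $m$ never vanishes, and~\eqref{eq:dpp+} follows.

Applied to a segment, \eqref{eq:dpp} gives $\Phi(t+\delta,x+\delta q)\leq\Phi(t,x)+C\delta(1+|q|^2)$. The choice $q=0$ gives the last claim. For $v\neq v'$, take $(t,x)=(1,v)$, $\delta=|v'-v|$ and $q=v'+(v'-v)/\delta$. We get $I_A(v')\leq(1+\delta)I_A(v')\leq I_A(v)+C(1+|v'|^2)|v'-v|$.
\end{proof}

By~\eqref{eq:mono} and~\eqref{eq:semi}, the set $W_A$ is closed, $O_A$ is open and $O_A\subset W_A$. If $S_A^+(v)$ feeds $A$, then $J_A(v)=0$, since $I_B=0$ on $W_B$. In other words:
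\begin{equation}\label{eq:notfed}
J_A(v)>0\quad\Longrightarrow\quad\text{neither $S_A^+(v)$ nor $S_A^-(v)$ feeds $A$}.
\end{equation}
As $I_A\leq J_A$, we get $W_A\subset\{I_A=0\}$. By induction, the construction of Section~\ref{sec:results} makes sense for all the atoms, and the sets $S^\pm(v)$ are supports of equilibria.

\subsection{Geometry of the spreading sets}

\begin{lem}[Without wash-out, the sets are star-shaped]\label{lem:star}
Under Condition~\ref{as:nowash}, we have $\theta W_A\subset O_A$ for every atom $A$ and every $\theta\in[0,1)$.
\end{lem}

\begin{proof}
We argue by induction on the atoms. Let $v\in W_A$ and $S=S_A^+(v)$. The open set $G=\{v':S\subset S_A^-(v')\}$ contains $\theta v$ for all $\theta\in[0,1)$. If $S$ feeds $A$, then $G\subset O_A$.

Otherwise $I_A(v)=0$ and $H_A^S(0)>0$, and by~\eqref{eq:mono} it is enough to show that $I_A$ vanishes near $\theta v$. We have $L_A^S(0)=-\min H_A^S<0$. So $\ell_\xi(r)\leq0$ whenever $\xi(r)/r\in G$ and $\xi'(r)$ is small. The segments from the origin show that $I_A=0$ near $0$. By~\eqref{eq:dpp} for the constant path, we have $\Phi(t,v)=0$ for all $t\geq1$. Let $1<s<t$. For $x$ near $v$, the segment from $(s,v)$ to $(t,x)$ has a small slope and satisfies $\xi(r)/r\in G$. So $\Phi(t,x)=0$ by~\eqref{eq:dpp}, that is, $I_A$ vanishes near $v/t$.
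\end{proof}

\begin{lem}[Without facilitation, straight paths are optimal]\label{lem:nofac}
Under Condition~\ref{as:nofac}, Formula~\eqref{eq:T} holds, and $I_A$ is the minimum of finitely many finite convex functions.
\end{lem}

\begin{proof}
Let $\xi$ be a path on $[s,1]$ with mean slope $q$. By Jensen's inequality, $\cost(m,\xi)\geq(m+(1-s)L_A(q))^+$. Equality holds for the segment, as $m\geq0$. This gives~\eqref{eq:T}. The operator $\ct_A$ commutes with finite minima, and $\ct_A(+\infty)=L_A^+$. If $K$ is finite and convex, then $\ct_AK$ is the positive part of the largest convex minorant of $\min(K,L_A)$, so it is convex. The class of finite minima of convex functions is stable under minima and nonnegative linear combinations, and we conclude by induction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let Assumption~\ref{as:3} hold. We prove~\eqref{eq:rate} and~\eqref{eq:sandwich} by induction on the atoms. We fix an atom $A$, we suppose that both hold for the components in $\up$, and we write $w=u_\up$.

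\subsection{Contact with an exponential profile}

\begin{lem}[Contact inequalities]\label{lem:contact}
Let $S\in\fs_A$ be a set which does not feed $A$, let $(\omega,p)\in\R^{1+d}$, and let $\psi=\psi_p$ be the eigenfunction associated with $H_A^S(p)$. Let $(t_n,x_n)$ be points with $t_n>0$, and $\chi_n$ smooth functions such that $\partial_t\chi_n\to\omega$, $\nabla\chi_n\to p$ and $D^2\chi_n\to0$ at these points. Set $z=e^{-\chi_n}\psi$, and suppose that $u_i=z_i$ at $(t_n,x_n)$ for some $i\in A$.
\begin{enumerate}[(i)]
\item\label{it:above} Suppose that $u_A\leq z$ near $(t_n,x_n)$, and that $w\leq g_S+o(1)$ and $f_i(0,w)=o(u_i)$ at $(t_n,x_n)$. Then $\omega+H_A^S(p)\geq0$.
\item\label{it:below} Suppose that $u_A\geq z$ near $(t_n,x_n)$, and that $w\geq g_S-o(1)$ and $u_i=o(1)$ at $(t_n,x_n)$. Then $\omega+H_A^S(p)\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
All the functions are evaluated at $(t_n,x_n)$, and we write $M=M_A^S$. We have:
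\[
e^{\chi_n}P_iz_i=P_i\psi_i+2a_i\nabla\chi_n\cdot\nabla\psi_i+\big(\cl_i\chi_n-\partial_t\chi_n-a_i\nabla\chi_n\cdot\nabla\chi_n\big)\psi_i.
\]
If $\chi_n$ is replaced by $p\cdot x-H_A^S(p)t$, the right-hand side equals $(M\psi)_i$. Therefore:
\begin{equation}\label{eq:Pz}
P_iz_i=(Mz)_i-\big(\omega+H_A^S(p)+o(1)\big)z_i.
\end{equation}
We also have $|z|\leq Cz_i$. Set $w'=\min(w,g_S)$, so that $f_A(0,w')=0$.

In Case~\ref{it:above}, the function $z_i-u_i$ has a local minimum, so $P_iz_i\leq f_i(u_A,w)$. Since $w-w'\to0$ and $D_yf_i$ is uniformly continuous, we have:
\[
f_i(u_A,w)=f_i(0,w)+f_i(u_A,w')+o(|u_A|).
\]
By~\eqref{eq:lin}, we have $f_i(u_A,w')\leq(Mu_A)_i$. This is at most $(Mz)_i$, as $u_A\leq z$ and $u_i=z_i$. Thus $P_iz_i\leq(Mz)_i+o(z_i)$, and we conclude with~\eqref{eq:Pz}.

In Case~\ref{it:below}, we have $P_iz_i\geq f_i(u_A,w)\geq f_i(z,w')$ by cooperativity. Since $z\to0$ and $w'-g_S\to0$, the last term equals $(Mz)_i+o(z_i)$. We conclude again with~\eqref{eq:Pz}.
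\end{proof}

\subsection{Hamilton--Jacobi inequalities}

For $t>0$, set $\phi_i^\eps(t,x)=-\eps\log u_i(t/\eps,x/\eps)$ and:
\[
\uphi(t,x)=\liminf_{\substack{\eps\to0\\(t',x')\to(t,x)}}\ \min_{i\in A}\phi_i^\eps(t',x'),
\qquad
\ophi(t,x)=\limsup_{\substack{\eps\to0\\(t',x')\to(t,x)}}\ \max_{i\in A}\phi_i^\eps(t',x').
\]
These functions are nonnegative and homogeneous of degree one. The first is lower semicontinuous and the second is upper semicontinuous. By Lemma~\ref{lem:rough}, $\ophi$ is locally bounded and:
\begin{equation}\label{eq:coercive}
\ophi(t,x)\geq\uphi(t,x)\geq c\,|x|^2/t-Ct.
\end{equation}
To get~\eqref{eq:rate} on $A$, we have to prove that $\ophi\leq\Phi\leq\uphi$.

\begin{lem}[Viscosity inequalities]\label{lem:visc}
We have $\ophi\leq\Psi$. Let $\zeta$ be smooth near a point $(t,x)$ with $t>0$, and set $v=x/t$.
\begin{enumerate}[(i)]
\item\label{it:super} If $\uphi-\zeta$ has a local minimum at $(t,x)$ and $\uphi(t,x)<\Psi(t,x)$, then $\partial_t\zeta+H_A^{S_A^+(v)}(\nabla\zeta)\geq0$ at $(t,x)$.
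\item\label{it:subs} If $\ophi-\zeta$ has a local maximum at $(t,x)$ and $\ophi(t,x)>0$, then $\partial_t\zeta+H_A^{S_A^-(v)}(\nabla\zeta)\leq0$ at $(t,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $\ophi\leq\Psi$ follows from Lemma~\ref{lem:transfer}~\ref{it:tr2} and from~\eqref{eq:rate} on $\up$. In both cases we thus have $J_A(v)>0$, so $S_A^\pm(v)$ do not feed $A$ by~\eqref{eq:notfed}. Adding a quadratic term to $\zeta$, we may suppose that the extremum is strict. Let $(\omega,p)$ be the gradient of $\zeta$ at $(t,x)$.

For Point~\ref{it:super}, take $S=S_A^+(v)$ and $\psi$ as in Lemma~\ref{lem:contact}. The functions:
\[
\Theta^\eps=\min_{i\in A}\big(\phi_i^\eps+\eps\log\psi_i(\cdot/\eps)\big)
\]
have the same lower relaxed limit $\uphi$. Minimizing on a small closed ball, we find $\eps_n\to0$ and local minimum points of $\Theta^{\eps_n}-\zeta$ which converge to $(t,x)$ and at which $\Theta^{\eps_n}$ converges to $\uphi(t,x)$; see~\cite[Chapter~V]{bcd}. Write these points $\eps_n(t_n,x_n)$, let $k_n$ be the minimum values, and set $\chi_n=(\zeta(\eps_n\,\cdot)+k_n)/\eps_n$. Then $u_A\leq e^{-\chi_n}\psi$ near $(t_n,x_n)$, with equality at this point for some index $i$, which we may suppose to be fixed. The sequence $(t_n,x_n)$ has velocity $v$. By the induction hypothesis and Assumption~\ref{as:2}~\ref{as:source}, we have at these points $w\leq g_S+o(1)$ and:
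\[
f_i(0,w)\leq e^{-(\Psi(t,x)+o(1))/\eps_n},\qquad\text{whereas}\qquad u_i=e^{-(\uphi(t,x)+o(1))/\eps_n}.
\]
So Lemma~\ref{lem:contact}~\ref{it:above} applies.

For Point~\ref{it:subs}, take $S=S_A^-(v)$ and replace minima by maxima. At the contact points, we have $w\geq g_S-o(1)$, and $u_i\to0$ because $\ophi(t,x)>0$. So Lemma~\ref{lem:contact}~\ref{it:below} applies.
\end{proof}

\subsection{Identification of the rate}

\begin{lem}[Lower bound on the solution]\label{lem:lower}
We have $\ophi\leq\Phi$.
\end{lem}

\begin{proof}
We first show that $\bar I=\ophi(1,\cdot)$ is locally Lipschitz. Let $|v_0|\leq R$, and let $\kappa$ be larger than the supremum of $\bar I$ on $\{|v|\leq R+1\}$. The function $\bar I(v)-\kappa|v-v_0|$ attains its maximum $k\geq0$ over $\{|v-v_0|\leq1\}$ at an interior point $v_1$. Suppose that $v_1\neq v_0$. Then $\bar I(v_1)>0$, and Lemma~\ref{lem:visc}~\ref{it:subs} applies at $(1,v_1)$ with $\zeta(t,x)=kt+\kappa|x-tv_0|$. It gives $-\kappa R+c\kappa^2-C\leq0$, which is false for $\kappa$ large depending on $R$. So $v_1=v_0$, that is, $\bar I(v)\leq\bar I(v_0)+\kappa|v-v_0|$ for $|v-v_0|\leq1$. Hence $\ophi$ is locally Lipschitz on $\{t>0\}$.

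Let $(r,x)$ be a point where $\ophi>0$, and let $S=S_A^-(x/r)$. By Lemma~\ref{lem:visc}~\ref{it:subs}, \eqref{eq:semi} and~\eqref{eq:mono}, the function $\ophi$ is a viscosity subsolution of $\partial_t\phi+H_A^S(\nabla\phi)=0$ near $(r,x)$. A Lipschitz viscosity subsolution satisfies the inequality almost everywhere~\cite[Chapter~II]{bcd}. So for each $q\in\R^d$, we have $\partial_t\ophi+q\cdot\nabla\ophi\leq L_A^S(q)$ almost everywhere near $(r,x)$. By Fubini's theorem and continuity, $\ophi$ grows at rate at most $L_A^S(q)$ along every segment of slope $q$ near this point.

Let now $\xi$ be a path on $[s,t]$, and set $m(r)=\ophi(r,\xi(r))$, with $m(0)=0$ if $s=0$. The function $m$ is Lipschitz, since in the case $s=0$ it is linear near $0$. We have just seen that $m'\leq\ell_\xi$ almost everywhere on $\{m>0\}$. If $m$ vanishes somewhere, then $m(t)\leq\int_r^t\ell_\xi$, where $r$ is its last zero. If not, then $m(t)\leq\Psi(s,\xi(s))+\int_s^t\ell_\xi$, as $\ophi\leq\Psi$. In both cases $m(t)\leq\cost(\Psi(s,\xi(s)),\xi)$.
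\end{proof}

\begin{lem}[Upper bound on the solution]\label{lem:upper}
We have $\Phi\leq\uphi$.
\end{lem}

\begin{proof}
Suppose that $\Phi(t_1,x_1)-\uphi(t_1,x_1)=3m>0$ at some point. Fix $T>t_1$. Let $h_0$ be an upper bound for all the $|H_A^S(0)|$, and choose $R$ such that $R-h_0T>\Phi(t_1,x_1)$. For $\delta>0$, we set, for $t>-\delta$:
\[
\phi(t,x)=\min\big(\Phi(t+\delta,x),\ R-h_0t\big).
\]
For $0<\rho<\delta$, let $\zeta_\rho$ be the convolution of $\phi$ with a smooth probability density supported in the ball of radius $\rho$. As $\rho\to0$, it converges to $\phi$ locally uniformly on $\{t\geq0\}$. We fix $\delta$ and $\eta>0$ so small that $C_0\delta<m$ and that, for all small $\rho$, the function:
\[
D_\rho=\zeta_\rho-\uphi-\frac{\eta}{T-t},\qquad\text{defined on }(0,T)\times\R^d,
\]
is at least $2m$ at $(t_1,x_1)$.

On $\{D_\rho\geq2m\}$, both $\uphi$ and $\eta/(T-t)$ are at most $R+h_0\delta$. So $t$ stays away from $T$, and $|x|^2\leq Ct$ by~\eqref{eq:coercive}. On this set we also have $\zeta_\rho\geq2m$, whereas $\phi(0,0)\leq C_0\delta<m$. So $t$ stays away from $0$ for small $\rho$. Therefore the upper semicontinuous function $D_\rho$ attains its maximum at a point $(t_\rho,x_\rho)$. Along a sequence $\rho\to0$, these points converge to some $(t_*,x_*)$ with $0<t_*<T$ and $\Phi(t_*+\delta,x_*)\geq2m$.

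By Lemma~\ref{lem:dpp}, we have at $(t_\rho,x_\rho)$, for small $\rho$:
\[
\uphi\leq\zeta_\rho-2m\leq\Phi+C_0\delta+o(1)-2m<\Phi\leq\Psi.
\]
Set $S=S_A^+(x_*/t_*)$. Lemma~\ref{lem:visc}~\ref{it:super}, with~\eqref{eq:semi} and~\eqref{eq:mono}, gives:
\begin{equation}\label{eq:contra}
\partial_t\zeta_\rho+H_A^S(\nabla\zeta_\rho)\geq\eta/T^2\qquad\text{at }(t_\rho,x_\rho).
\end{equation}

On the other hand, in a small ball around $(t_*+\delta,x_*)$, we have $\Phi>0$ and $L_A^{S_A^-(x/t)}\leq L_A^S$. The latter is trivial under Condition~\ref{as:nofac}. Under Condition~\ref{as:nowash}, Lemma~\ref{lem:star} gives $S\subset S_A^-(x_*/(t_*+\delta))$, and we use~\eqref{eq:semi} and~\eqref{eq:mono}. This is the purpose of the shift $\delta$. By~\eqref{eq:dpp+}, the function $\Phi$ grows at rate at most $L_A^S(q)$ along any segment of slope $q$ in this ball. So does $R-h_0t$, because $L_A^S\geq-H_A^S(0)\geq-h_0$. This property is preserved by taking a minimum and by convolution. Hence, for small $\rho$, we have $\partial_t\zeta_\rho+q\cdot\nabla\zeta_\rho\leq L_A^S(q)$ at $(t_\rho,x_\rho)$ for all $q\in\R^d$. As $H_A^S$ is convex, this means that $\partial_t\zeta_\rho+H_A^S(\nabla\zeta_\rho)\leq0$, which contradicts~\eqref{eq:contra}.
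\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} give~\eqref{eq:rate} for $i\in A$.

\subsection{Convergence to the equilibria}

The second case of the next proof adapts an argument from~\cite{es}.

\begin{lem}[Persistence]\label{lem:pers}
If $(t_n,x_n)$ has velocity $v\in O_A$, then $\liminf_n u_j(t_n,x_n)>0$ for all $j\in A$.
\end{lem}

\begin{proof}
Set $S=S_A^-(v)$. If $S$ feeds $A$, use Lemma~\ref{lem:transfer}~\ref{it:tr2} and~\eqref{eq:sandwich} on $\up$.

Otherwise $H_A^S(0)>0$, and $\Phi$ vanishes on the ball of center $(1,v)$ and radius $2\rho$, for some $\rho\in(0,1/2)$. Suppose that $u_j(t_n,x_n)\to0$ along a subsequence. Let $\psi$ be the eigenfunction associated with $H_A^S(0)$, let $B_n$ be the closed ball of center $(t_n,x_n)$ and radius $\rho t_n$, and set:
\[
\sigma_n(t,x)=\frac{|t-t_n|^2+|x-x_n|^2}{t_n}
\quad\text{and}\quad
\kappa_n=\min_{i\in A}\ \min_{B_n}\ \frac{u_i\,e^{\sigma_n}}{\psi_i}\cdot
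\]
Evaluating at the center, we see that $\kappa_n\to0$. We may suppose that the minimum is attained for a fixed index $i$. By~\eqref{eq:rate}, we have $\log u_i=o(t_n)$ uniformly on $B_n$. So $\sigma_n=o(t_n)$ at the minimum point, which is therefore at distance $o(t_n)$ from the center. These points are interior to $B_n$ and have velocity $v$. At these points, $u_i$ and the first and second derivatives of $\sigma_n$ tend to $0$. Lemma~\ref{lem:contact}~\ref{it:below}, with $\chi_n=\sigma_n-\log\kappa_n$ and $(\omega,p)=0$, gives $H_A^S(0)\leq0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $(t_n,x_n)$ have velocity $v$. Translate $u$ by points of $\Z^{1+d}$ at bounded distance from $(t_n,x_n)$. By parabolic estimates, any subsequence of these translates has a further subsequence which converges locally uniformly to a solution $U$ on $\R^{1+d}$. It is enough to prove that $g_{S^-(v)}\leq U\leq g_{S^+(v)}$ on $A$. These inequalities hold on $\up$ by the induction hypothesis. So $U_A$ is a subsolution of~\eqref{eq:atom} in the environment $g_{S_A^+(v)}$, and a supersolution in the environment $g_{S_A^-(v)}$.

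If $v\in W_A$, the upper bound follows from Lemma~\ref{lem:liouville}~\ref{it:l1}. If $v\notin W_A$, then either $I_A(v)>0$ or Lemma~\ref{lem:liouville}~\ref{it:l2} applies, and in both cases $U_A=0$.

The lower bound is trivial if $v\notin O_A$. If $v\in O_A$, then $\inf U_j>0$ for $j\in A$. Indeed, a diagonal argument would otherwise give a sequence with velocity $v$ along which $u_j\to0$, against Lemma~\ref{lem:pers}. The lower bound then follows from Lemma~\ref{lem:liouville}~\ref{it:l1}. This completes the induction, and proves~\eqref{eq:rate} and~\eqref{eq:sandwich}.

By~\eqref{eq:coercive}, the set $\{I_A=0\}$ is bounded. So $W_A$ is compact, and so is $\Sigma=\{S^-\neq S^+\}=\bigcup_A(W_A\setminus O_A)$. Under Condition~\ref{as:nofac}, an induction in~\eqref{eq:WO} shows that $\Sigma$ is contained in the union of the boundaries of the sets $\{I_A=0\}$. These sets are finite unions of convex sets by Lemma~\ref{lem:nofac}, so $\Sigma$ has zero measure. Under Condition~\ref{as:nowash}, let $W_A$ be non-empty and set $w_A(e)=\max\{r\geq0:re\in W_A\}$. By Lemma~\ref{lem:star}, and since $O_A$ is open, we have $W_A=\{re:0\leq r\leq w_A(e)\}$ and $O_A=\{re:0\leq r<w_A(e)\}$, with $w_A>0$. As the first set is closed and the second is open, $w_A$ is continuous. Thus $\Sigma$ has zero measure in this case too.
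\end{proof}

\section{Proof of Theorem~\ref{th:kpp}}

In this section, the atoms and the functions $H_A$, $L_A$, $I_A$ are those of Theorem~\ref{th:kpp}. An atom is \emph{supercritical} if $H_A(0)>0$, and \emph{subcritical} if $H_A(0)<0$. Recall that $\min L_A=-H_A(0)$.

\subsection{Chains of atoms}

A \emph{chain} is a sequence $\cc=(A_1,\dots,A_k)$ of distinct atoms with an edge from each $A_j$ to $A_{j+1}$. Set $G_1=L_{A_1}$, and let $G_j$ be the largest convex minorant of $\min(G_{j-1}^+,L_{A_j})$, so that $G_j^+=\ct_{A_j}G_{j-1}^+$. The set $Z_\cc=\{G_k\leq0\}$ is compact and convex. As $\ct_A$ commutes with minima, $\{I_A=0\}$ is the union of the $Z_\cc$ over the chains which end at $A$.

Extending a chain can only enlarge $Z_\cc$, since $\ct_AK\leq K$ for $K\geq0$. If $A$ is subcritical, then $L_A(q)\geq c(1+|q|^2)$. In this case, if $\ct_AK(v)=0$ with $K\geq0$ continuous, a minimizing sequence in~\eqref{eq:T} has $\theta\to1$ and $(1-\theta)q\to0$, so that $K(v)=0$. Thus appending a subcritical atom does not change $Z_\cc$, and $Z_\cc$ is empty if all the atoms of $\cc$ are subcritical. We deduce that:
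\begin{equation}\label{eq:union}
W_A=\bigcup\big\{Z_\cc:\ \cc\text{ ends at a supercritical atom }B\text{ with }A\preccurlyeq B\big\}.
\end{equation}
For these chains we have $\min G_k<0$, so $Z_\cc$ has non-empty interior.

\begin{lem}[Two atoms determine the speed of a chain]\label{lem:chain}
Let $\cc=(A_1,\dots,A_k)$ end at a supercritical atom, and let $e$ be a unit vector. Then:
\[
\max_{v\in Z_\cc}v\cdot e=\inf_{\lambda_1\geq\dots\geq\lambda_k>0}\ \max_{j}\frac{H_{A_j}(\lambda_je)}{\lambda_j}=\max_{i\leq j}\,c_{A_i,A_j}(e).
\]
\end{lem}

\begin{proof}
Let $G$ be a finite convex function and $G^*$ its Legendre transform. Since $G^+=\max_{\theta\in[0,1]}\theta G$, the minimax theorem gives the first identity below. If $\inf G<0$, Lagrange duality gives the second one:
\begin{equation}\label{eq:dual}
\frac{(G^+)^*(\mu e)}{\mu}=\inf_{\lambda\geq\mu}\frac{G^*(\lambda e)}{\lambda}\quad\text{for }\mu>0,
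\qquad
\sup_{G(v)\leq0}v\cdot e=\inf_{\lambda>0}\frac{G^*(\lambda e)}{\lambda}\cdot
\end{equation}
As $G_1^*=H_{A_1}$ and $G_j^*=\max((G_{j-1}^+)^*,H_{A_j})$, the first equality of the lemma follows by induction.

In the second equality, the inequality $\geq$ is clear. Let $s$ be a real number larger than $c_{A_i,A_j}(e)$ for all $i\leq j$. By convexity, the sets $E_j=\{\lambda>0:H_{A_j}(\lambda e)<s\lambda\}$ are open intervals. They are non-empty, and $\sup E_i>\inf E_j$ for $i\leq j$. For small $\eps>0$, the numbers $\lambda_i=\eps+\max_{j\geq i}\inf E_j$ are non-increasing in $i$ and satisfy $\lambda_i\in E_i$. So the infimum in the lemma is less than $s$.
\end{proof}

By~\eqref{eq:union} and Lemma~\ref{lem:chain}, the left-hand side of~\eqref{eq:pair} is the maximum of $c_{B,C}(e)$ over a family of pairs with $A\preccurlyeq C\preccurlyeq B$. This family contains all the pairs for which $C$ is supercritical. If $C$ is subcritical, letting $\mu\to0$ gives $c_{B,C}(e)=c_{B,B}(e)$. This number is already counted if $B$ is supercritical, and it is $-\infty$ otherwise. This proves~\eqref{eq:pair}.

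\begin{rem}[Power source]\label{rem:power}
The system~\eqref{eq:power} satisfies Assumption~\ref{as:3}~\ref{as:nofac}, with $J_2=qL_1^+$ and $W_2=\{I_2=0\}$. We have $J_2^*(p)=q(L_1^+)^*(p/q)$, and the two identities in~\eqref{eq:dual} give~\eqref{eq:power-speed}.
\end{rem}

\subsection{Comparison with two systems without feedback}

The reaction $f$ may contain nonlinear feedbacks between the atoms of $M$. We compare it with two reactions which do not.

\medskip

For $\eta>0$, set $\overline f_i(u)=(Mu)_i+\eta u_i(1-u_i)$ on $[0,R]^N$, where $R\geq1$ is so large that $\overline f(R\un)\leq0$. After rescaling to the unit cube, this system satisfies Assumption~\ref{as:2}, and Condition~\ref{as:nofac} holds by Remark~\ref{rem:as3}. Its atoms are those of $M$, its sources are linear, and its dispersion relations are $H_A+\eta$. By induction in~\eqref{eq:T}, its rate functions are at least $I_A-\eta$. Since $f\leq\overline f$ on $[0,1]^N$, its solution with initial condition $h$ lies above $u$. As $\eta$ is arbitrary, Theorem~\ref{th:main} shows that $u_i\to0$, for $i\in A$, along every sequence with velocity $v\notin W_A$. The bound~\eqref{eq:gauss} handles large values of $|x|/t$, and Point~\ref{it:ext} follows by compactness.

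\medskip

Let $\beta\in(0,1)$ be a H\"older exponent of $D_uf$. For $j\neq i$ with $M_{ij}\equiv0$, replacing $u_j$ by $0$ does not increase $f_i(u)$. The other off-diagonal entries of $M$ are bounded away from $0$. So Taylor's formula gives a constant $C$ such that, for all $\kappa\geq C$:
\[
f_i(u)\geq\underline f_i(u):=\sum_{j\neq i}M_{ij}\big(u_j-Cu_j^{1+\beta}\big)+M_{ii}u_i-\kappa u_i^{1+\beta}.
\]
Choose $\delta\in(0,1)$ such that $(1+\beta)C\delta^\beta\leq1/2$, and then $\kappa$ such that $\underline f(\delta\un)\leq0$. On $[0,\delta]^N$, and after rescaling, this system satisfies Assumption~\ref{as:2} and Condition~\ref{as:nofac}. Its atoms are those of $M$, and its rate functions are the $I_A$. Its solution with initial condition $\min(h,\delta\un)$ lies below $u$.

Let $\cc$ be a chain which ends at a supercritical atom $B$ with $A\preccurlyeq B$. For this last system, \eqref{eq:WO} gives $\inte Z_\cc\subset O_B$. Each atom feeds the atoms to which it has an edge, so $O_B\subset O_A$. Point~\ref{it:pers} now follows from the lower bound in~\eqref{eq:sandwich}. This ends the proof of Theorem~\ref{th:kpp}.\qed

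\end{document}
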